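\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\sRHom}{\mathbf{R}\mathcal{H}om}
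\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}

\title[Kernels for Thaddeus pair moduli spaces]
{Fourier-Mukai kernels for Thaddeus pair moduli spaces via complete collineations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koseki and Toda proved that, on a complex projective curve, the derived category of the moduli space of dual Thaddeus pairs embeds into that of Thaddeus pairs. They described the kernel only over the locus of stable bundles. We construct such embeddings whose kernels are explicit line bundles on a moduli space of complete collineations, for every rank and in every characteristic. We also determine exactly which twists by the boundary divisors and the tautological line bundle give a fully-faithful functor. In the flop case the answer is given by Beatty sequences, and in higher rank the untwisted correspondence is an equivalence for only three values of the genus and the rank.
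\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we join the moduli spaces of Thaddeus pairs and of dual Thaddeus pairs by an explicit correspondence, and decide which of its natural line bundles induce embeddings of derived categories. We begin with the statement. We then explain where the question comes from and how the proof goes.

\subsection{Main result}
Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $\Bbbk$ of any characteristic. The slope of a bundle is $\chi/\rank$. We fix $r\ge 1$ and $d\ge 0$, and write $M$ for the coarse moduli space of semistable bundles $E$ with $(\rank E,\chi(E))=(r,d)$.

For such a bundle, $(E, s\colon \oO_C\to E)$ is a \textit{Thaddeus pair}~\cite{Tha} if $s$ lies in no proper subbundle of slope $d/r$ and $s\neq 0$. Similarly $(E,t\colon E\to\omega_C)$ is a \textit{dual Thaddeus pair} if $t$ vanishes on no non-zero subbundle of slope $d/r$. Their moduli spaces
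\begin{align*}
M^+=M^{\rm T}(r,d), \quad M^-\cong M^{\rm T}(r,-d)
\end{align*}
are smooth and projective, of dimensions $r^2(g-1)\pm d$. For $\Bbbk=\mathbb{C}$, Koseki and Toda~\cite[Theorem~1.1]{KT} proved that there is a fully-faithful functor $D^b(M^-)\hookrightarrow D^b(M^+)$, which is an equivalence if $d=0$.

We set
\begin{align*}
n=\gcd(r,d), \quad (r,d)=n(r_0,d_0), \quad \gamma=r_0^2(g-1), \quad N_k=\gamma k(n-k).
\end{align*}
A \textit{complete collineation} from $E^+$ to $E^-$ is a sequence of non-zero morphisms, each given up to a scalar,
\begin{align}\label{intro:cc}
\phi_1\colon E^+\to E^-, \quad \phi_{j+1}\colon \Ker\phi_j\to\Cok\phi_j \quad (1\le j<l),
\end{align}
such that $\phi_l$ is an isomorphism. Let $W$ be the moduli space of triples consisting of $(E^+,s)\in M^+$, $(E^-,t)\in M^-$ and a complete collineation (\ref{intro:cc}). Its scheme structure is given in Section~\ref{sec:cc}. It has projections $q_{\pm}\colon W\to M^{\pm}$ and a line bundle $\lL$ with fiber $\Bbbk\phi_1$. For $0<k<n$, let $D_k\subset W$ be the locus where some $\Ker\phi_j$ has rank $kr_0$. For $a=(a_1,\dots,a_n)\in\mathbb{Z}^n$ we define
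\begin{align*}
&L_a=\oO_W(a_1D_1+\dots+a_{n-1}D_{n-1})\otimes\lL^{a_n+1}, \\
&\Phi_a=q_{+\ast}(L_a\otimes q_-^{\ast}(-))\colon D^b(M^-)\to D^b(M^+).
\end{align*}
Put $b_0=0$ and $b_k=a_k-\half(N_k-1)$ for $1\le k\le n$. We call $a$ \textit{balanced} if
\begin{align}\label{balanced}
\lvert (b_{j+k}-b_j)-(b_{i+k}-b_i)\rvert\le kd_0+1
\quad (k\ge 1, \ 0\le i,j\le n-k).
\end{align}

\begin{thm}\label{thm:main}
\emph{(Proposition~\ref{prop:W}, Lemma~\ref{lem:balanced}, Theorems~\ref{thm:suff} and~\ref{thm:nec})}
Suppose that $M^-\neq\emptyset$.

(i) The scheme $W$ is a projective local complete intersection of pure dimension $r^2(g-1)$, and each $D_k$ is a Cartier divisor. Over the stable locus of $M$, it coincides with $M^+\times_M M^-$.

(ii) The functor $\Phi_a$ is fully-faithful if and only if $a$ is balanced.

(iii) For every $\theta\in\mathbb{R}$, the sequence
\begin{align}\label{beatty}
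a_k=\lfloor k\theta+\half N_k\rfloor \quad (1\le k\le n)
\end{align}
is balanced. If $d=0$, there are no other balanced sequences, and the corresponding functors $\Phi_a$ are equivalences.
\end{thm}

Thus an embedding as in~\cite{KT} exists in every characteristic, and it can be written as a pull-back, a twist and a push-forward over the whole of $M$. The twist cannot be omitted in general.

\begin{cor}\label{cor:main}
Suppose that $d=0$ and $g,r\ge 2$.

(i) Adding $(1,2,\dots,r)$ to $a$ changes $L_a$ by line bundles pulled back from $M^{\pm}$. Up to this operation, the number of $a$ for which $\Phi_a$ is an equivalence is the number of fractions in $[0,1)$ with denominator at most $r$.

(ii) The functor $q_{+\ast}q_-^{\ast}$ is an equivalence if and only if $(g,r)$ is one of $(2,2)$, $(3,2)$, $(2,3)$.
\end{cor}

\subsection{Motivation and Background}
The diagram $M^+\to M\leftarrow M^-$ is a d-critical flip or flop~\cite{KT}, so the existence of an embedding is a d-critical instance of the D/K conjecture. For a standard flip, Bondal and Orlov~\cite{BO} obtain the embedding from the common blow-up, and one would like an equally concrete functor here.

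If $n=1$, then $W$ is the fiber product, and such a functor is known by Toda~\cite{Todsemi}, Jiang-Leung~\cite{JL} and Jiang~\cite{Jiang}. If $n>1$, there are strictly semistable bundles. The functor of~\cite{KT} is then defined by an inclusion of window subcategories in a factorization category. Its kernel is identified in~\cite[Section~5]{KT} over the stable locus, and the difficulty of describing it in general is pointed out in~\cite[Section~1.3]{KT}. Theorem~\ref{thm:main} supplies kernels across the strictly semistable locus. It also shows that the $n$ twisting parameters cannot be chosen independently.

\subsection{Strategy of the proof of Theorem~\ref{thm:main} (ii)}
The spaces $M^{\pm}$ are open in the smooth stacks $\zZ^{\pm}$ of pairs with $s\neq 0$, respectively $t\neq 0$. We factor $\Phi_a$ as
\begin{align}\label{factor}
D^b(M^-)\xrightarrow{\iota_a} D^b(\zZ^-)\xrightarrow{J} D^b(\zZ^+)\xrightarrow{\rm res} D^b(M^+).
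\end{align}
The functor $J$ is fully-faithful by~\cite{Jiang}. The functor $\iota_a$ is defined by complete collineations. Since these form a proper family, the weights of the kernels of $\iota_a$ and $J\iota_a$ can be bounded in terms of fixed points. We find that $\iota_a$ is the lift to a window subcategory for every $a$. If $a$ is balanced, the image of $J\iota_a$ also lies in a window subcategory, on which the restriction is fully-faithful.

For the converse, we pass to the Ext-quiver of a direct sum of at most five stable bundles. When an inequality in (\ref{balanced}) fails, we write down a local cohomology class along $\zZ^+\setminus M^+$ which obstructs full faithfulness.

\subsection{Related works}
Wall-crossing for framed quivers has been refined to semiorthogonal decompositions by Toda~\cite{TodQuot} and P\u{a}durariu-Toda~\cite{PT}, and Bu-P\u{a}durariu-Toda~\cite{BPT} construct decompositions for a large class of stacks. These works use windows and Hall products. We do not study semiorthogonal complements here.

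The idea of producing windows from a partial compactification of a group action is due to Ballard-Diemer-Favero~\cite{BDF}. It was applied to Grassmann flips in~\cite{BCFMV}, where the kernel is the structure sheaf of the fiber product, as in~\cite{BLV}. See~\cite{FSS} for kernels of window functors in the toric case. For stratified Mukai flops, the failure of the untwisted correspondence and its correction go back to Namikawa~\cite{Nam} and Cautis~\cite{Cau}.

Our stack of complete collineations is the semistable part of the Drinfeld-Lafforgue-Vinberg compactification, and the proof of its smoothness follows~\cite[Proposition~2.4.1]{Sch}. The weight arguments are those of Teleman~\cite{Tel}, Halpern-Leistner~\cite{HL} and Ballard-Favero-Katzarkov~\cite{BFK}. The number $\theta$ plays the role of the magic window parameter of~\cite{HLS}. For $d=0$, Lemma~\ref{lem:balanced} is a classical characterization of Beatty sequences~\cite{GLL}.

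Our construction does not use the functor of~\cite{KT}, and we do not prove that their functor is a twist of some $\Phi_a$. We also leave open whether the direct image of $L_a$ on $M^+\times M^-$ is a sheaf.

\subsection{Notation and convention}
All functors are derived. Fiber products and zero loci are derived unless they are called classical. Characters of tori are written additively. If a torus acts on a vector space by a character $\chi$, a linear coordinate on it is an invariant section of $\oO(\chi)$, and we say that the coordinate has \textit{degree} $\chi$.

\section{Derived categories of stacks of pairs}
In this section, we introduce the stacks $\zZ^{\pm}$ and the functor $J$. We also prove two weight estimates, in a form which is valid in any characteristic.

\subsection{Stacks of pairs}
The semistable bundles of slope $d/r$, together with $0$, form an abelian category $\aA$, whose morphisms have constant rank along $C$. We call $\lvert E\rvert=\rank(E)/r_0$ the \textit{size} of $E\in\aA$. Then $\chi(E,F)=-\gamma\lvert E\rvert\lvert F\rvert$. The stack $\mM_k$ of objects of size $k$ is smooth of dimension $\gamma k^2$. We put $\mM=\mM_n$ and $m=\gamma n^2=r^2(g-1)$.

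Let $\zZ^+$ be the stack of pairs $(E,s)$ with $E\in\mM$ and $s\neq 0$. Let $\zZ^-$ be the stack of pairs $(E,t)$ with $E\in\mM$ and $t\neq0$. The duality $\mathbb{D}(E)=E^{\vee}\otimes\omega_C$ exchanges the two kinds of pairs and replaces $d$ by $-d$. Writing $E/s$ for the cokernel of $s$, the tangent complex of $\zZ^+$ is $\RHom(E/s,E)[1]$. Since $\Ext^2$ vanishes on a curve, $\zZ^{\pm}$ is smooth of dimension $m\pm d$ and agrees with its derived enhancement (cf.~\cite[Section~4.3]{KT}).

By the Hilbert-Mumford criterion, $M^{\pm}\subset\zZ^{\pm}$ is the semistable locus, relative to $M$, of the line bundle $(\det E|_c)^{\pm1}$ for a point $c\in C$. Its points have trivial automorphism group schemes. Hence $M^{\pm}$ is smooth and projective in any characteristic.

\subsection{The incidence correspondence}
We represent $\RG(C,E)$ by a complex of vector bundles $\psi\colon\fF_0\to\fF_1$ on $\mM$. Over $\zZ^-$, the map $\psi$ takes values in the subbundle $\Ker(t\colon\fF_1\to\oO)$. Let $\lL\subset\fF_0$ be the tautological line on $\PP(\fF_0)\to\zZ^-$, and let $\tT$ be the zero locus of $\psi\colon\lL\to\Ker t$. It is quasi-smooth of virtual dimension $m$, and parametrizes $(E,t)$ together with a line $\lL\subset H^0(E)$. We have proper maps $\pi_{\pm}\colon\tT\to\zZ^{\pm}$. Here $\pi_-$ forgets $\lL$, and $\pi_+$ is given by $E^+=E\otimes\lL^{-1}$ with its tautological section. In K-theory,
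\begin{align}\label{T:pi}
T_{\pi_-}=\RG(E^+)+\lL^{-1}-\oO.
\end{align}

\begin{lem}\label{lem:dimT}
We have $\dim\tT\le m$. In particular $\tT$ is classical.
\end{lem}
\begin{proof}
If $r=1$, a point of $\tT$ is a pair of effective divisors whose sum is canonical, so $\dim\tT\le g-1$. Let $r\ge2$. We show that the triples $(E,s,t)$ with $s,t\neq0$ form a stack of dimension at most $m+1$.

Let $\Delta$ be the divisor of common zeros of $s$ and $t$, and $e=\deg\Delta$. For fixed $\Delta$, the stack of triples with $s\in H^0(E(-\Delta))$ and $t\colon E\to\omega_C(-\Delta)$ has virtual dimension $m-2re$. Its obstruction space is dual to the kernel of
\begin{align*}
H^0(E(\Delta))\oplus\Hom(E,\omega_C(\Delta))\to\Hom(E,E\otimes\omega_C), \quad
(s',t')\mapsto s'\otimes t-s\otimes t'.
\end{align*}
An element of the kernel is $(fs,ft)$ for a rational function $f$, and $f\in H^0(\oO_C(2\Delta))$ by the definition of $\Delta$. Letting $\Delta$ vary, the dimension is at most $m-2re+(2e+1)+e\le m+1$.
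\end{proof}

\begin{thm}\emph{(\cite{Jiang})}\label{thm:J}
For every $j\in\mathbb{Z}$, the functor
$\pi_{+\ast}(\lL^j\otimes\pi_-^{\ast}(-))\colon D^b(\zZ^-)\to D^b(\zZ^+)$ is fully-faithful.
\end{thm}
\begin{proof}
The projectivization formula in~\cite{Jiang} (stated there in Section~1.2) contains the following. Let $\psi\colon\fF_0\to\fF_1$ be a map of vector bundles on any stack, with $\rank\fF_0\ge\rank\fF_1$. Let $\PP^+$ and $\PP^-$ be the derived schemes of lines in the kernels of $\psi$ and $\psi^{\vee}$. Then pull-back and push-forward along their universal incidence locus give a fully-faithful functor $\mathrm{Perf}(\PP^-)\to\mathrm{Perf}(\PP^+)$.

We apply this over $\mM$. Then $\PP^{\pm}\to\zZ^{\pm}$ are $\Gm$-gerbes, and the incidence locus is the pull-back of either gerbe to $\tT$. On it, $\lL$ is the product of the two tautological lines. The theorem follows, since pull-back along a $\Gm$-gerbe is fully-faithful.
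\end{proof}

\subsection{Window subcategories}
For $0<k<n$, let $Z_k^{\pm}$ be the product of $\mM_k$ with the moduli space of Thaddeus pairs, respectively dual Thaddeus pairs, of size $n-k$. It maps to $\zZ^{\pm}$ by taking the direct sum $E=E'\oplus F$, where $F\in\mM_k$. Let $\lambda$ be the $\Gm$-action with weight $0$ on $E'$ and weight $1$ on $F$. For $A\in D^b(\zZ^{\pm})$, let $\wt_k(A)$ be the set of $\lambda$-weights of $A|_{Z_k^{\pm}}$. It can be computed on the fibers at $\Bbbk$-points. We set
\begin{align*}
\eta_k^{\pm}=N_k\pm kd_0.
\end{align*}

\begin{prop}\emph{(cf.~\cite{Tel,HL,BFK})}\label{prop:window}
Let $A,B\in D^b(\zZ^{\pm})$. Suppose that for each $k$, the set $\wt_k(A)\cup\wt_k(B)$ is contained in a set of $\eta_k^{\pm}$ consecutive integers. Then
$\RHom_{\zZ^{\pm}}(A,B)\to\RHom_{M^{\pm}}(A,B)$
is an isomorphism. The same holds after an \'etale base change of $M$.
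\end{prop}
\begin{proof}
We treat $\zZ^+$ without using the sign of $d$. The other case then follows by applying $\mathbb{D}$.

Let $\sS_k$ be the stack of extensions $0\to E'\to E\to F\to0$ with $((E',s),F)\in Z_k^+$. Consider the open substack of $\zZ^+$ where $s$ lies in no subobject of size less than $n-k$. The map from $\sS_k$ to this substack is proper, since it is a closed subscheme of a relative Quot scheme. It is injective, since $E'$ is the subobject generated by $s$. It is unramified, since $\Hom(E'/s,F)=0$. So it is a closed immersion, and the $\sS_k$ stratify $\zZ^+\setminus M^+$. The normal bundle $N=\Ext^1(E'/s,F)$ has rank $\eta_k^+$ and weight $1$.

The local cohomology of $A^{\vee}\otimes B$ along $\sS_k$ has an exhaustive filtration whose quotients are shifts of $\RG(\sS_k,\gG_j)$, where
\begin{align}\label{loccoh}
\gG_j=(A^{\vee}\otimes B)|_{\sS_k}\otimes\det N\otimes(\Sym^jN^{\vee})^{\vee}, \quad j\ge0.
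\end{align}
By assumption, $\gG_j|_{Z_k^+}$ has positive weights. Over $Z_k^+$ we have $\sS_k=[\vV_1/\vV_0]$, where $\vV_0\to\vV_1$ is a complex of vector bundles of weight $-1$ representing $\RHom(F,E')$. Functions on the terms $\vV_1\times\vV_0^p$ of the \v{C}ech nerve have non-negative weights. By the graded Nakayama lemma, the direct image of $\gG_j$ on $Z_k^+$ has positive weights. Hence $\RG(\sS_k,\gG_j)=0$.
\end{proof}

\subsection{Weights of direct images}
Let $Y$ be a quasi-smooth derived scheme with a $\Gm$-action and an equivariant closed immersion $i\colon Y\to P$ into a smooth projective variety. Let $L$ be an equivariant line bundle on $Y$. At a fixed point $y$, we write the character of the tangent complex as $\sum_x m_xz^x$ with $m_x\in\mathbb{Z}$, and set
\begin{align*}
\alpha(y)=\wt(L|_y)+\half\sum_x m_xx, \quad \rho(y)=-\half\sum_x m_x\lvert x\rvert.
\end{align*}

\begin{lem}\label{lem:weight}
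Every weight of $\RG(Y,L)$ is at least $\min_y(\alpha(y)-\rho(y))$ and at most $\max_y(\alpha(y)+\rho(y))$.
\end{lem}
\begin{proof}
We prove the upper bound, and the lower bound follows by inverting the action. For a fixed component $Z\subset P$, let $S$ be the Bia{\l}ynicki-Birula stratum whose tangent weights along $Z$ are the non-negative ones. The complex $\RG(P,i_{\ast}L)$ has a finite filtration by the local cohomologies along these strata. If $Z$ misses $Y$, then so does $S$, and the corresponding term vanishes.

Otherwise we filter the term as in (\ref{loccoh}). Now $N=N_{S/P}$ has negative weights, and functions on $S$ have non-positive weights. So the weights of the term are at most $\wt(\det N)$ plus the highest weight of $(i_{\ast}L)|_y$ for $y\in Z\cap Y$. This fiber has cohomology $L|_y\otimes\bigwedge^{\ast}N_{Y/P}^{\vee}|_y$. Since $T_Y=T_P-N_{Y/P}$, the bound equals $\wt(L|_y)+\sum_{x<0}m_xx=\alpha(y)+\rho(y)$.
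\end{proof}

\section{Geometry of complete collineations}\label{sec:cc}
In this section, we construct $W$ together with two auxiliary correspondences, and prove Theorem~\ref{thm:main} (i).

\subsection{Complete collineations of vector spaces}
The variety of complete collineations is the closure of $\mathrm{PGL}_r$ in $\prod_{i=1}^r\PP\End(\bigwedge^i\Bbbk^r)$. Let $\widehat{G}$ be the $\Gm^r$-torsor over it of non-zero representatives $(\varphi_1,\dots,\varphi_r)$. We use the following standard facts (see~\cite{Tha2}, and~\cite[Section~6.1]{BK} for any characteristic).

There are $\GL_r\times\GL_r$-invariant functions $\tau_1,\dots,\tau_{r-1}$ on $\widehat{G}$ such that
\begin{align}\label{tau}
\textstyle\bigwedge^i\varphi_1=\tau_1^{i-1}\tau_2^{i-2}\cdots\tau_{i-1}\,\varphi_i.
\end{align}
The map $\tau\colon\widehat{G}\to\mathbb{A}^{r-1}$ has a section $\delta$ with $\varphi_1=\mathrm{diag}(1,\tau_1,\tau_1\tau_2,\dots)$. The map $(h,\tau,u)\mapsto h\,\delta(\tau)u$, for $h$ invertible lower triangular and $u$ unipotent upper triangular, is an open immersion, and the translates of its image cover $\widehat{G}$. It follows that
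\begin{align}\label{BH}
[\widehat{G}/\GL_r\times\GL_r]=B\mathsf{H},
\end{align}
where the stabilizer $\mathsf{H}$ of $\delta$ is a smooth affine group scheme over $\mathbb{A}^{r-1}$.

A point of $\widehat{G}$ determines flags $K_0\supset\dots\supset K_l=0$ in the source and $0=K_0'\subset\dots\subset K_l'$ in the target, with isomorphisms
\begin{align}\label{flags}
\phi_j\colon F_j^+=K_{j-1}/K_j\xrightarrow{\cong} F_j^-=K_j'/K_{j-1}'.
\end{align}
The ranks $p_j$ of $K_j'$ for $0<j<l$ are the indices $i$ with $\tau_i=0$. For $1\le i\le p_j-p_{j-1}$ we have
\begin{align}\label{varphi}
\varphi_{p_{j-1}+i}=c_{ji}\cdot\det\phi_1\otimes\dots\otimes\det\phi_{j-1}\otimes\textstyle\bigwedge^i\phi_j
\end{align}
with non-zero scalars $c_{ji}$, and we normalize $\phi_j$ by $c_{j1}=1$. The Lie algebra $\mathfrak{h}$ of the stabilizer consists of the pairs of endomorphisms which preserve the flags and are intertwined by the $\phi_j$.

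\subsection{Complete collineations of semistable bundles}
Over $\mM\times\mM$, with universal bundles $E^+$ and $E^-$, let
\begin{align}\label{def:I}
\iI\subset\prod_{i=1}^r\PP\Hom(\textstyle\bigwedge^iE^+,\bigwedge^iE^-)
\end{align}
be the classical closed substack where $(\varphi_1,\dots,\varphi_r)$ satisfies, on all of $C$, the multihomogeneous equations of the variety of complete collineations. It is closed in a product of projective bundles over $\mM\times\mM$. Let $\ell_i$ be the line bundle spanned by $\varphi_i$, and let $\ell_0=\oO$.

\begin{prop}\label{prop:I}
(i) The maps $\varphi_i$ vanish nowhere on $C$. The points of $\iI$ are the complete collineations (\ref{intro:cc}), and the flags (\ref{flags}) lie in $\aA$.

(ii) The stack $\iI$ is smooth of dimension $m-1$. Each $\tau_i$ is a section of $\ell_{i-1}\ell_i^{-2}\ell_{i+1}$ cutting out a divisor, and in K-theory
\begin{align*}
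T_{\iI}=-\RG(C,\mathfrak{h})+\sum_{i=1}^{r-1}\oO(\tau_i=0)-\oO^{\oplus r}.
\end{align*}
At a point of $\iI$, the bundle $\mathfrak{h}$ has a filtration with quotients $\mathcal{E}nd(F_j^-)$ for all $j$, and $\mathcal{H}om(F_i^+,F_j^+)$, $\mathcal{H}om(F_j^-,F_i^-)$ for $i<j$.
\end{prop}
\begin{proof}
(i) At the generic point of $C$ we have a point of $\widehat{G}$. It gives flags of subbundles, rational maps $\phi_j$ and rational functions $c_{ji}$. Suppose that $\phi_1,\dots,\phi_{j-1}$ are isomorphisms between objects of $\aA$. Then $K_{j-1}$ and $E^-/K_{j-1}'$ lie in $\aA$. Since $\varphi_{p_{j-1}+1}$ is regular, (\ref{varphi}) shows that $\phi_j\colon K_{j-1}\to E^-/K_{j-1}'$ is regular. So $\phi_j$ is a morphism in $\aA$, and it induces an isomorphism $F_j^+\to F_j^-$ in $\aA$. The $c_{ji}$ are then regular, hence non-zero constants. We conclude by induction on $j$.

(ii) By (i) and (\ref{BH}), the $\Gm^r$-torsor over $\iI$ which trivializes the $\ell_i$ is open in the stack of $\mathsf{H}$-bundles on $C$. As $H^2(C,\mathfrak{h})=0$, this stack is smooth over $\mathbb{A}^{r-1}$, with relative tangent complex $\RG(C,\mathfrak{h})[1]$. The filtration comes from the description of $\mathfrak{h}$ above, and gives $\chi(\mathfrak{h})=-m$. The line bundle of $\tau_i$ is read off from (\ref{tau}).
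\end{proof}

We define $D_k=(\tau_{r-kr_0}=0)$ for $0<k<n$. The other $\tau_i$ vanish nowhere. At a point of $\iI$ we write
\begin{align*}
n_j=\lvert F_j^{\pm}\rvert, \quad k_j=\lvert K_j\rvert=n_{j+1}+\dots+n_l.
\end{align*}
The point lies on $D_{k_1},\dots,D_{k_{l-1}}$ and on no other $D_k$.

\subsection{The correspondences}
We define $W$ to be the classical fiber product
\begin{align*}
W=(M^+\times M^-)\times_{\mM\times\mM}\iI,
\end{align*}
with $\lL=\ell_1$. We keep the symbol $D_k$ for its pull-backs.

Let $\iI^{\times}\to\iI$ be the $\Gm$-torsor of representatives $\varphi_1$. We set $\uU=\iI^{\times}\times_{\mM}M^-$, where $\iI^{\times}$ maps to $\mM$ by $E^-$. It is quasi-smooth of virtual dimension $m-d$. Let $u\colon\uU\to M^-$ be the projection. Since $t$ is non-zero on the image of $\varphi_1$, we also have a map
\begin{align*}
v\colon\uU\to\zZ^-, \quad (\varphi,t)\mapsto(E^+,t\circ\varphi_1).
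\end{align*}
It embeds $\uU$ in $(\zZ^-\times M^-)\times_{\mM\times\mM}\iI$, as the closed locus where $t\circ\ell_1$ equals the given line in $\Hom(E^+,\omega_C)$. In particular $v$ is proper. The largest subobject of $E^+$ killed by $t\circ\varphi_1$ is $K_1$. So $v^{-1}(M^-)$ is the locus where $\varphi_1$ is invertible, and both $u$ and $v$ identify it with $M^-$.

Finally we set $\wW=\uU\times_{\zZ^-}\tT$. It is quasi-smooth of virtual dimension $m$. Twisting the source of $\varphi$ by $\lL^{-1}$, as in the definition of $\pi_+$, identifies its truncation with the classical fiber product $(\zZ^+\times M^-)\times_{\mM\times\mM}\iI$, and identifies $\lL$ with $\ell_1$.

\begin{prop}\label{prop:W}
The preimage of $M^+$ in $\wW$ is classical and equal to $W$. Theorem~\ref{thm:main} (i) holds.
\end{prop}
\begin{proof}
We bound the dimension of the locus in $W$ of a given type $(n_1,\dots,n_l)$. Choosing representatives of the $\phi_j$ adds $l$ to the dimension, and identifies $F_j^+$ and $F_j^-$ with a single bundle $F_j$. By stability, $s$ and $t$ induce non-zero maps $\oO_C\to F_1\to\omega_C$. By Lemma~\ref{lem:dimT}, these maps and $F_1,\dots,F_l$ vary in a stack of dimension at most $1+\gamma\sum n_j^2$.

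The pair $(E^+/K_j,s)$ is obtained from $(E^+/K_{j-1},s)$ by an extension of $(E^+/K_{j-1})/s$ by $F_j$. For $j\ge2$, such extensions form a stack of dimension $\gamma n_j(n_1+\dots+n_{j-1})+n_jd_0$. Dually, the passage from $(K_{j-1}',t)$ to $(K_j',t)$ contributes $\gamma n_j(n_1+\dots+n_{j-1})-n_jd_0$. Adding up, the locus has dimension at most $m+1-l$.

So $W$ is the truncation of a quasi-smooth derived scheme, and its dimension does not exceed the virtual one. That derived scheme is therefore classical, and is a local complete intersection of pure dimension $m$. Each $D_k$ has dimension at most $m-1$ in the Cohen-Macaulay scheme $W$, so it is Cartier. Projectivity follows from (\ref{def:I}). Over the stable locus $\varphi_1$ is invertible and $\mM\to M$ is a $\Gm$-gerbe, which gives the last assertion.
\end{proof}

We set
\begin{align*}
\iota_a=v_{\ast}\Bigl(\oO\Bigl(\sum_{k<n}a_kD_k\Bigr)\otimes u^{\ast}(-)\Bigr), \quad
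J=\pi_{+\ast}(\lL^{a_n+1}\otimes\pi_-^{\ast}(-)).
\end{align*}
By base change, $J\iota_a$ is given by the line bundle $L_a$ on $\wW$. The factorization (\ref{factor}) follows from Proposition~\ref{prop:W}.

\section{Fully-faithful functors from balanced sequences}
In this section, we bound the weights of $\iota_a$ and $J\iota_a$, and deduce that $\Phi_a$ is fully-faithful when $a$ is balanced.

\subsection{Balanced sequences}
For $k,j\ge1$ with $k+j\le n$, we put
\begin{align*}
\epsilon(k,j)=b_{k+j}-b_k-b_j=a_{k+j}-a_k-a_j+\gamma kj-\half\in\half+\mathbb{Z}.
\end{align*}
Condition (\ref{balanced}) is equivalent to the two families of inequalities
\begin{align}
\label{B1}
\lvert\epsilon(k,j)\rvert&\le kd_0+\half, \\
\label{B2}
\lvert\epsilon(k,j)-\epsilon(k,i)\rvert&\le kd_0+1 \quad (i\ge1, \ j\ge i+k).
\end{align}
Indeed (\ref{B1}) is the case $i=0$. If $0<h=j-i<k$, then $\epsilon(k,j)-\epsilon(k,i)=\epsilon(h,i+k)-\epsilon(h,i)$, so this case follows from (\ref{B2}). For $d=0$, the inequalities (\ref{B2}) follow from (\ref{B1}).

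For an interval $I=(i,j]$ with integers $0\le i<j\le n$, we set $c(I)=b_j-b_i$. We also set $\partial I=1$ if $i=0$, and $\partial I=2$ otherwise.

\begin{lem}\label{lem:balanced}
(i) If $a$ is balanced, there is $\theta\in\mathbb{R}$ such that for every interval $I$,
\begin{align}\label{ineq:theta}
\theta\lvert I\rvert-\half\partial I<c(I)<(\theta+d_0)\lvert I\rvert+\half\partial I.
\end{align}

(ii) The sequences (\ref{beatty}) are balanced. If $d=0$, every balanced sequence has this form.
\end{lem}
\begin{proof}
(i) Put $c_-(I)=c(I)-\half\partial I-d_0\lvert I\rvert$ and $c_+(I)=c(I)+\half\partial I$. It is enough to show
\begin{align*}
c_-(I)/\lvert I\rvert<c_+(I')/\lvert I'\rvert
\end{align*}
for all $I$ and $I'$. We use induction on $\lvert I\rvert+\lvert I'\rvert$. For intervals of equal length, (\ref{balanced}) and (\ref{B1}) give $c_-(I)+1\le c_+(I')$.

If $\lvert I\rvert>\lvert I'\rvert$, we cut $I$ into intervals $I_1$, $I_2$ with $\lvert I_1\rvert=\lvert I'\rvert$. Then
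\begin{align*}
c_-(I)=c_-(I_1)+1+c_-(I_2)\le c_+(I')+c_-(I_2)<c_+(I')\,\lvert I\rvert/\lvert I'\rvert.
\end{align*}
If $\lvert I\rvert<\lvert I'\rvert$, we cut $I'$ into $I_1'$, $I_2'$ with $\lvert I_1'\rvert=\lvert I\rvert$. Then
\begin{align*}
c_+(I')=c_+(I_1')-1+c_+(I_2')\ge c_-(I)+c_+(I_2')>c_-(I)\,\lvert I'\rvert/\lvert I\rvert.
\end{align*}

(ii) For (\ref{beatty}) we have $b_k-k\theta\in(-\half,\half]$. So $\lvert\epsilon(k,j)\rvert<\frac32$, which means $\epsilon(k,j)=\pm\half$, and $a$ is balanced. Conversely, if $d=0$, then (\ref{ineq:theta}) for $I=(0,k]$ reads $a_k<k\theta+\half N_k<a_k+1$.
\end{proof}

\subsection{Weights of the kernels}
Take a point of $Z_k^{\pm}\times M^-$, and let $\lambda$ act on $E^+$ as before and trivially on $E^-$. Let $y$ be a fixed complete collineation. Since $\lambda$ preserves the flag $K_{\bullet}$ and the lines $\Bbbk\phi_j$, it acts on $F_j^+$ with a single weight $w_j\in\{0,1\}$. We have $\sum n_jw_j=k$. We put
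\begin{align*}
w_0=0, \quad \nu_j=w_j-w_{j+1} \quad (0\le j<l).
\end{align*}
By (\ref{varphi}), the weight of $\ell_1$ is $\nu_0$ and the weight of $\oO(D_{k_j})$ is $\nu_j$. The other $\oO(D_i)$ have weight zero. By Proposition~\ref{prop:I}, up to trivial characters,
\begin{align}\label{T:I}
T_{\iI/\mM\times\mM}|_y=\sum_{j=1}^{l-1}z^{\nu_j}-\sum_{i<j}\gamma n_in_jz^{w_i-w_j}.
\end{align}

We define the window subcategory
\begin{align*}
\cC_a=\{A\in D^b(\zZ^-) : \wt_k(A)\subset[-a_k,-a_k+\eta_k^--1] \mbox{ for } 0<k<n\}.
\end{align*}

\begin{prop}\label{prop:iota}
For every $a\in\mathbb{Z}^n$, the functor $\iota_a$ is an equivalence $D^b(M^-)\to\cC_a$, inverse to the restriction.
\end{prop}
\begin{proof}
We have $\iota_a(A)|_{M^-}=A$ by the description of $v^{-1}(M^-)$. By Proposition~\ref{prop:window}, it remains to show that $\iota_a(A)\in\cC_a$. It suffices to bound the weights of the fibers of the kernel at points of $Z_k^-\times M^-$. We apply Lemma~\ref{lem:weight} to the corresponding fibers of $\uU\to\zZ^-\times M^-$.

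On such a fiber we have $E^+=E'\oplus F$ and $K_1=F$. So $w=(0,1,\dots,1)$ and $k_1=k$, and the line bundle has weight $-a_k$. The tangent complex is (\ref{T:I}) minus $\RHom(E^+,\omega_C)$. Up to trivial characters, it is
\begin{align*}
(1-N_k+kd_0)z^{-1}=(1-\eta_k^-)z^{-1}.
\end{align*}
Hence $\alpha-\rho=-a_k$ and $\alpha+\rho=-a_k+\eta_k^--1$.
\end{proof}

\begin{prop}\label{prop:plus}
Suppose that $\theta$ satisfies (\ref{ineq:theta}). Then for $A\in D^b(M^-)$ and $0<k<n$, the set $\wt_k(J\iota_aA)$ lies in the open interval
\begin{align*}
\left(-k(\theta+d_0)-\half N_k, \ -k\theta+\half N_k\right)
\end{align*}
of length $\eta_k^+$.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:weight} to $L_a$ on the fibers of $\wW\to\zZ^+\times M^-$. By (\ref{T:pi}), the tangent complex at a fixed point $y$ is (\ref{T:I}) plus $\lL^{-1}|_y=z^{-\nu_0}$. We have
\begin{align*}
\sum_{i<j}\gamma n_in_j(w_i-w_j)=\sum_{j=1}^{l-1}N_{k_j}\nu_j, \quad
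\sum_{i<j}\gamma n_in_j\lvert w_i-w_j\rvert=N_k.
\end{align*}
Since $k_0=n$ and $N_n=0$, it follows that
\begin{align*}
\alpha(y)&=\sum_{j=1}^{l-1}\left(a_{k_j}+\half-\half N_{k_j}\right)\nu_j+\left(a_n+\half\right)\nu_0
=\sum_{j=0}^{l-1}b_{k_j}\nu_j, \\
\rho(y)&=\half N_k-\half\sum_{j=0}^{l-1}\lvert\nu_j\rvert.
\end{align*}
Let $I$ run over the connected components of $\bigcup_{w_j=1}(k_j,k_{j-1}]$. Their total length is $k$, and the formulas become
\begin{align*}
\alpha(y)=-\sum_Ic(I), \quad \rho(y)=\half N_k-\half\sum_I\partial I.
\end{align*}
Summing (\ref{ineq:theta}) over $I$, we get $\alpha+\rho<-k\theta+\half N_k$ and $\alpha-\rho>-k(\theta+d_0)-\half N_k$.
\end{proof}

\begin{thm}\label{thm:suff}
If $a$ is balanced, then $\Phi_a$ is fully-faithful. It is an equivalence if moreover $d=0$.
\end{thm}
\begin{proof}
The functor $J\iota_a$ is fully-faithful by Theorem~\ref{thm:J} and Proposition~\ref{prop:iota}. The restriction to $M^+$ is fully-faithful on its image, by Lemma~\ref{lem:balanced} and Propositions~\ref{prop:plus} and~\ref{prop:window}.

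Let $d=0$. Applying $\mathbb{D}$ to both pairs and transposing $\varphi$ gives an involution of $W$. It preserves $\lL$ and the $D_k$, and exchanges the two projections. So the functor $\Phi_a'=q_{-\ast}(L_a\otimes q_+^{\ast}(-))$ is also fully-faithful. We have
\begin{align*}
\RHom(B,\Phi_aA)=\RG(M^-,\Phi_a'(B^{\vee})\otimes A).
\end{align*}
If this vanishes for all $A$, then $\Phi_a'(B^{\vee})=0$, and so $B=0$. The image of $\Phi_a$ is admissible, so it is the whole category.
\end{proof}

\section{Ext-quivers and unbalanced sequences}
In this section, we prove the converse of Theorem~\ref{thm:suff}. There is nothing to prove for $n=1$, so we assume that $n\ge2$ and $M^-\neq\emptyset$. A dual Thaddeus pair forces $d/r\le g-1$, and equality would make $\Ker t$ a non-zero object of $\aA$. Hence
\begin{align}\label{range}
g\ge2, \quad d_0<r_0(g-1), \quad \gamma\ge r_0(d_0+1).
\end{align}

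\subsection{\'Etale local descriptions}
\begin{lem}\label{lem:exist}
For each size and each $h\in\{0,1\}$, there are infinitely many stable bundles in $\aA$ with $h^1=h$.
\end{lem}
\begin{proof}
Only (\ref{range}) will be used, so we may take the size to be $n$. We first find a stable bundle with $h^1>0$. By $\mathbb{D}$, we need a stable bundle of rank $r$ and slope $-d/r>1-g$ with a non-zero section. The stack of all vector bundles of this rank and slope with a non-zero section $s$ is non-empty, and smooth of dimension $m-d$.

Consider the pairs with an exact sequence of non-zero bundles $0\to E_1\to E\to E_2\to0$, of ranks $r_i$ and slopes $\mu_1\ge\mu_2$. We count extensions as in Proposition~\ref{prop:W}. If $s\notin H^0(E_1)$, the codimension is at least
\begin{align*}
-\chi(E_1,E_2)=r_1r_2(g-1+\mu_1-\mu_2)>0.
\end{align*}
If $s\in H^0(E_1)$, it is at least $-\chi(E_1,E_2)+r_2\mu_2\ge r_2(g-1+\mu_1)>0$. Locally only finitely many types occur, so the general bundle is stable.

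Thus the stable part of $\zZ^-$ is non-empty, of dimension $m-d>0$. The fibers of $\pi_-$ have dimension $d+h^1-1$, so $h^1=1$ at its general point by Lemma~\ref{lem:dimT}. Since $\dim M=m+1>m-d$, a general stable bundle has $h^1=0$.
\end{proof}

Let $E=\bigoplus X\in\mM$ be a direct sum of pairwise non-isomorphic stable bundles $X$ with $h^1(X)\le1$. We call the summands \textit{vertices}. The group $T=\mathrm{Aut}(E)$ is a torus, acting on $X$ by a character $e_X$. We set
\begin{align*}
R=\Ext^1(E,E)=\bigoplus_{X,Y}R_{XY}, \quad R_{XY}=\Ext^1(X,Y), \quad H^i=H^i(E).
\end{align*}
The elements $x_{XY}\in R_{XY}$ are the \textit{arrows} from $X$ to $Y$. They have weight $e_Y-e_X$, and $\dim R_{XY}=\gamma\lvert X\rvert\lvert Y\rvert$ for $X\neq Y$. In particular $\det R=0$. The cup product
\begin{align*}
\psi\colon R\to\Hom(H^0,H^1)
\end{align*}
is surjective. Indeed its dual is the sum of the maps $H^0(X)\otimes\Hom(Y,\omega_C)\to\Hom(Y,X\otimes\omega_C)$, which are injective since $\dim\Hom(Y,\omega_C)\le1$.

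The \textit{linear model} is obtained by replacing $\mM$ with $[R/T]$, and $\fF_0\to\fF_1$ with $\psi(x)\colon H^0\to H^1$. We use the symbols $\zZ^{\pm}$, $M^{\pm}$, $\tT$, $J$ and $\cC_a$ for it as well. In this model a subobject is a set $\Sigma$ of vertices with no non-zero arrow leaving it. So $(x,s)\in M^+$ if and only if every vertex can be reached along non-zero arrows from a vertex with $s_X\neq0$. Dually, $(x,t)\in M^-$ if and only if every vertex leads to one with $t_X\neq 0$. The points of $Z_k^-$ are the direct sums of a representation on a set $\Sigma$ of total size $k$ and a dual Thaddeus pair on its complement. We let $\Gm$ act by scaling $R$ and $H^1$, and call an object \textit{graded} if it is equivariant for this action.

\begin{lem}\label{lem:local}
Suppose that $\Phi_a$ is fully-faithful. Then for graded objects $A,A'\in\cC_a$ in the linear model,
\begin{align*}
\RG_{\zZ^+\setminus M^+}(\zZ^+,\sRHom(JA,JA'))=0.
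\end{align*}
\end{lem}
\begin{proof}
The stack $\mM$ is a GIT quotient stack, and $E$ gives a closed orbit whose stabilizer group scheme is the torus $T$. Luna's slice theorem holds for such orbits in any characteristic~\cite{BR}. It gives a smooth affine $T$-variety $S$, with a fixed point with tangent space $R$, such that $M'=S/\!\!/T$ is \'etale over $M$ and $[S/T]=\mM\times_MM'$.

After shrinking $M'$, the complex $\fF_0\to\fF_1$ is quasi-isomorphic to one given by an equivariant map $S\to\Hom(H^0,H^1)$ with derivative $\psi$. Since $\psi$ is surjective and $T$ is linearly reductive, this map factors as $\psi\circ f$, for an equivariant map $f\colon S\to R$ which sends the fixed point to $0$ and has derivative the identity. Shrinking again, $[S/T]$ is also the base change of $[R/T]$ by an \'etale map $M'\to R/\!\!/T$. These base changes respect $\zZ^{\pm}$ and $\tT$. They also respect subobjects and direct sum decompositions, because these are given by maps from $[\mathbb{A}^1/\Gm]$ and $B\Gm$ to the fibers over the coarse space. This explains the above descriptions in the linear model.

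By twisting with line bundles from $M$, we see that $\Phi_a$ preserves the direct images on $M$ of the complexes $\sRHom$. So it remains fully-faithful after the flat affine base change $M'\to M$, where pull-backs generate the derived category. Theorem~\ref{thm:J} and Proposition~\ref{prop:iota} also hold over $M'$. Hence the restriction to $M^+$ is fully-faithful on $J(\cC_a)$ over $M'$, and the local cohomology vanishes after pull-back to $M'$. Its cohomology groups are graded $\Bbbk[R]^T$-modules which vanish near the origin, so they are zero.
\end{proof}

\subsection{Test objects}
Let $\sigma=(X_1,\dots,X_l)$ be an ordering of the vertices with $h^1(X_1)=1$. We put $k_j=\lvert X_{j+1}\rvert+\dots+\lvert X_l\rvert$ and
\begin{align*}
c_{\sigma}=\sum_{j=1}^l(b_{k_{j-1}}-b_{k_j})e_{X_j}.
\end{align*}
For $X\neq Y$ we fix a non-zero vector $\xi_{YX}\in R_{YX}\cap\Ker\psi$, if there is one. This space has dimension $\gamma\lvert X\rvert\lvert Y\rvert-h^0(Y)h^1(X)$. By (\ref{range}), it vanishes only if
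\begin{align}\label{exceptional}
d_0=g-2, \mbox{ and } X, Y \mbox{ are line bundles with } h^1=1.
\end{align}

Suppose that $\xi_{YX}$ exists whenever $Y$ immediately follows $X$ in $\sigma$. We define a subspace $V_{\sigma}\subset R$ by the following conditions:
\begin{itemize}
\item $x_{YX}=\tau_{YX}\xi_{YX}$ for a scalar $\tau_{YX}$, if $Y$ immediately follows $X$;
\item $x_{YX}=0$, if $Y$ comes at least two steps after $X$;
\item the component of $\psi(x)$ with values in $H^1(X_1)$ vanishes.
\end{itemize}
Given the first two conditions, the third only involves the loops at $X_1$. Let $\vV_{\sigma}\subset\zZ^-$ be the smooth closed substack where $x\in V_{\sigma}$ and $t\in H^1(X_1)^{\vee}$. We define a graded object
\begin{align*}
A_{\sigma}=\oO_{\vV_{\sigma}}\Bigl(\sum_{j=1}^{l-1}a_{k_j}(e_{X_j}-e_{X_{j+1}})\Bigr).
\end{align*}

\begin{lem}\label{lem:test}
We have $A_{\sigma}\in\cC_a$.
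\end{lem}
\begin{proof}
Take a point of $Z_k^-$ which lies in $\vV_{\sigma}$, with its set $\Sigma$. Every vertex outside $\Sigma$ leads to $X_1$ through vertices outside $\Sigma$. So $\Sigma=\{X_{j+1},\dots,X_l\}$ for some $j$, and the twist has weight $-a_k$. All tangent directions of $\zZ^-$ of weight $1$ are tangent to $\vV_{\sigma}$. Of the $\eta_k^-$ directions of weight $-1$, exactly one is tangent to $\vV_{\sigma}$. The Koszul resolution now shows that the weights of $A_{\sigma}$ lie in $[-a_k,-a_k+\eta_k^--1]$.
\end{proof}

Let $\mathsf{B}=H^0\setminus\{0\}$ and $H_{\sigma}^1=\bigoplus_{X\neq X_1}H^1(X)$. From now on we work $T$-equivariantly over $\mathsf{B}$. The stack $\zZ^+$ is the total space of the complex $R\to H^1$, $x\mapsto\psi(x)s$. The stack $\wW_{\sigma}=\vV_{\sigma}\times_{\zZ^-}\tT$ is the total space of the subcomplex $V_{\sigma}\to H_{\sigma}^1$. On it we have $\lL=\oO(-e_{X_1})$. The determinant of its normal bundle in $\zZ^+$ is the character
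\begin{align*}
\kappa_{\sigma}=\det(R/V_{\sigma})-e_{X_1}=\sum_{j=1}^{l-1}(N_{k_j}-1)(e_{X_j}-e_{X_{j+1}})-e_{X_1}.
\end{align*}
By base change and the definition of $b_k$, we obtain
\begin{align}\label{JA}
JA_{\sigma}=\oO_{\wW_{\sigma}}(\half\kappa_{\sigma}-c_{\sigma}).
\end{align}

\subsection{Local cohomology classes}
We use three pairs of orderings, with the indicated sizes:
\begin{align*}
\begin{array}{c|l|l|l}
 & \sigma & \sigma' & \mbox{sizes} \\ \hline
\mathrm{(a)} & (E_0,F,G) & (E_0,G,F) & \lvert F\rvert=k, \ \lvert G\rvert=j \\
\mathrm{(b)} & (E_0,F,H,G) & (E_0,G,F,H) & \lvert F\rvert=\lvert G\rvert=k, \ \lvert H\rvert=i, \ j=i+k \\
\mathrm{(c)} & (E_0,F,U,H,G) & (E_0,G,U,F,H) & \lvert F\rvert=\lvert G\rvert=k, \ \lvert H\rvert=i, \ \lvert U\rvert=j-i-k
\end{array}
\end{align*}
In each case $\lvert E_0\rvert=n-k-j$, and we omit $E_0$ if this number is zero. By Lemma~\ref{lem:exist}, we can choose the bundles so that $h^1=1$ for the first vertices $X_1$, $X_1'$ of the two orderings, and $h^1=0$ for the others.

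We write $\beta=\sum\beta_Xe_X$ for either of the two characters $\pm(c_{\sigma}-c_{\sigma'})$. Its coefficients at $E_0$ and $U$ vanish, and the others are
\begin{align}\label{beta}
\begin{array}{ll}
(\beta_F,\beta_G)=\pm(\epsilon(k,j),-\epsilon(k,j)) & \mbox{in (a)}, \\
(\beta_F,\beta_G,\beta_H)=\pm(\epsilon(k,j)-\epsilon(k,i),-\epsilon(k,j),\epsilon(k,i)) & \mbox{in (b), (c)}.
\end{array}
\end{align}

\begin{prop}\label{prop:class}
The functor $\Phi_a$ is not fully-faithful if, for one choice of the sign, either of the following holds:

(i) we are in case (a) and $\beta_F\le-kd_0-\frac32$;

(ii) we are in case (b) or (c), with $d>0$, $\beta_F\le-kd_0-2$ and $\beta_H\ge\frac32$.
\end{prop}

We first prove this when all the required vectors $\xi_{YX}$ exist. The remaining cases are treated in Section~\ref{subsec:exc}.

\begin{proof}
Write $V=V_{\sigma}$, $V'=V_{\sigma'}$ and $\yY=\wW_{\sigma}\times_{\zZ^+}\wW_{\sigma'}$. By (\ref{JA}) and Grothendieck duality, the direct image from $\yY$ of the line bundle
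\begin{align*}
\nN=\oO(\beta+\half\kappa_{\sigma}+\half\kappa_{\sigma'})
\end{align*}
is a shift of $\sRHom(JA_{\sigma},JA_{\sigma'})$ or of $\sRHom(JA_{\sigma'},JA_{\sigma})$, according to the sign. By Lemma~\ref{lem:local}, it suffices to find a non-zero invariant local cohomology class of $\nN$ along the unstable locus, that is, the preimage of $\zZ^+\setminus M^+$.

The stack $\yY$ is the total space over $\mathsf{B}$ of the complex
\begin{align}\label{complex}
V\oplus V'\to R\oplus H_{\sigma}^1\oplus H_{\sigma'}^1\to H^1.
\end{align}
Let $Q=R/(V+V')$. If $E_0$ is omitted, then $H_{\sigma}^1\oplus H_{\sigma'}^1=H^1$, and we set $\Ob=Q\otimes\oO$. Otherwise $H_{\sigma}^1=H_{\sigma'}^1=0$, and we let $\Ob$ be the kernel of the surjection $Q\otimes\oO\to H^1\otimes\oO$. In both cases (\ref{complex}) is quasi-isomorphic to $(V\cap V')\oplus\Ob[-1]$. Therefore
\begin{align*}
\oO_{\yY}=\bigoplus_p\textstyle\bigwedge^p\Ob^{\vee}[p] \quad \mbox{on} \quad \yY_0=(V\cap V')\times\mathsf{B}.
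\end{align*}

Let $Z\subset\yY_0$ be the locus where $s_F$ and all arrows from other vertices to $F$ vanish. It is unstable. At its generic point every vertex other than $F$ can be reached. This is clear if $d>0$, as then every vertex has sections. If $d=0$, we are in case (a), and either $G$ has a section or it is reached from $E_0$. So $Z$ coincides with the unstable locus near its generic point. It follows that for a vector bundle $\gG$ on $\yY_0$, the natural map from
\begin{align*}
H^0(Z,\gG|_Z\otimes\det N_Z)=\Ext^{\operatorname{codim}Z}(\oO_Z,\gG)
\end{align*}
to the local cohomology of $\gG$ along the unstable locus is injective.

Since $s_F=0$ on $Z$, the image of $R_{FE_0}$ in $Q$ is a direct summand of $\Ob|_Z$. Let $\Ob'$ be the complementary summand, or all of $\Ob|_Z$ if $E_0$ is omitted. Then $\det(\Ob')^{\vee}$ is a summand of $\bigwedge^{\ast}\Ob^{\vee}|_Z$. So it is enough to find a non-zero function on $Z$ of degree
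\begin{align*}
\chi=\beta+\half\kappa_{\sigma}+\half\kappa_{\sigma'}+\det N_Z-\det\Ob'.
\end{align*}
As $\det R=0$, we have $\chi=\beta-\half\chi_1+\chi_2$, where
\begin{align*}
\chi_1=\det Q+\det(V\cap V')+e_{X_1}+e_{X_1'}, \quad
\chi_2=\det N_Z+\det Q-\det\Ob'.
\end{align*}
Apart from loops and arrows at $E_0$, the spaces $V\cap V'$ and $Q$ are spanned as follows:
\begin{align*}
\begin{array}{c|l|l}
 & V\cap V' & Q \\ \hline
\mathrm{(a)} & \xi_{GF},\ \xi_{FG} & 0 \\
\mathrm{(b)} & R_{FH},\ \xi_{HF},\ \xi_{FG},\ \xi_{GH} & R_{HF}/\xi_{HF} \\
\mathrm{(c)} & R_{FH},\ R_{UH},\ \xi_{UF},\ \xi_{FU},\ \xi_{UG},\ \xi_{GH} & R_{HF}/\xi_{HF},\ R_{HU}/\xi_{HU}
\end{array}
\end{align*}
If $E_0$ is present, then $V\cap V'$ contains all arrows from $E_0$ to other vertices, and $Q$ contains all arrows from other vertices to $E_0$, modulo $\xi_{FE_0}$ and $\xi_{GE_0}$. Whether or not $E_0$ is present, the terms not listed in the table contribute $e_F+e_G$ to $\chi_1$ and $(kd_0+1)e_F$ to $\chi_2$. Hence
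\begin{align*}
\begin{array}{c|l|l}
 & \chi_1 & \chi_2 \\ \hline
\mathrm{(a)} & e_F+e_G & (kd_0+2)e_F-e_G \\
\mathrm{(b)} & e_G+e_H & (kd_0+2)e_F-e_H \\
\mathrm{(c)} & e_G+3e_H-2e_U & (kd_0+2)e_F-e_U
\end{array}
\end{align*}

Let $y$ be a non-zero linear coordinate on $H^0(G)$. It is needed only if $d>0$, and then it exists. Recall that $\tau_{XY}$ has degree $e_Y-e_X$. In case (a), the monomial
\begin{align*}
y^{kd_0}\,\tau_{FG}^{-\beta_F-kd_0-3/2}
\end{align*}
has degree $\chi$. In case (b) we take
\begin{align}\label{monomial}
y^{kd_0}\,\tau_{FG}^{-\beta_F-kd_0-2}\,\tau_{GH}^{\beta_H-3/2},
\end{align}
and in case (c) we replace $\tau_{FG}$ by $\tau_{FU}\tau_{UG}$ in (\ref{monomial}). The exponents are non-negative integers by assumption, and these monomials are non-zero on $Z$.
\end{proof}

\subsection{The slope $g-2$}\label{subsec:exc}
By (\ref{exceptional}), it remains to prove Proposition~\ref{prop:class} in cases (a) and (b) when $r_0=1$, $\gamma=d_0+1$, the vertex $E_0$ is omitted, and $F$, $G$ are line bundles. Here $\psi$ is injective on $R_{FG}$ and $R_{GF}$. The components $t_F$, $t_G$ of $t$ give a map $\tT\to\PP^1$ with $\lL=\oO(-1)$.

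\begin{proof}[Proof in case (b)]
We have $\lvert H\rvert=n-2$. The object $A_{\sigma}$ is defined, and we need a substitute for $A_{\sigma'}$. Let $\vV'\subset\zZ^-$ be the closed substack where
\begin{align*}
(x_{HF},x_{HG})=\tau\cdot(t_G\,\xi_{HF},\,t_F\,\xi_{HG})
\end{align*}
for a scalar $\tau$. It is a vector bundle over $\{t\neq0\}$, with fibers $V'(t)\subset R$. We set
\begin{align*}
A'=\oO_{\vV'}\bigl(a_{n-1}(t_Ft_G=0)+a_{n-2}(\tau=0)\bigr).
\end{align*}
The sets $\Sigma$ which occur on $\vV'$ are $\{H\}$, $\{F,H\}$ and $\{G,H\}$. For example $\Sigma=\{F\}$ would give $t_F=0$ and $x_{HG}=0$, so that $H$ would not lead to $G$. For each of the three sets, all directions of weight $1$ are tangent to $\vV'$. The only tangent direction of weight $-1$ is $\tau$, $t_F$ or $t_G$ respectively, and the twist has weight $-a_{n-2}$, $-a_{n-1}$ or $-a_{n-1}$. So $A'\in\cC_a$, as in Lemma~\ref{lem:test}.

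Let $\wW'=\vV'\times_{\zZ^-}\tT$ and $\yY=\wW_{\sigma}\times_{\zZ^+}\wW'$. Then $\yY$ is the total space over $\mathsf{B}\times\PP^1$ of (\ref{complex}), with $V'(t)$ and $\Ker t$ in place of $V'$ and $H_{\sigma'}^1$. As before, the complex $\sRHom$ between $JA_{\sigma}$ and $JA'$, in the direction given by the sign, is the direct image of a shifted line bundle $\nN$ on $\yY$.

We compute the degree of $\nN$ on $\PP^1$. The line bundle on $\wW'$ defining $JA'$ has degree
\begin{align*}
2a_{n-1}-a_{n-2}-a_n-1=d_0-(b_n-2b_{n-1}+b_{n-2}).
\end{align*}
The bundles $V'(t)$, $\Ker t$ and $T_{\PP^1}$ have degrees $-2d_0-3$, $-1$ and $2$. So the relative dualizing complex of $\wW'\to\zZ^+$ has degree $2d_0$. For either sign, $\nN$ therefore has degree $d_0-\beta_F$.

Over $t_G\neq0$ we have $H_{\sigma}^1\oplus\Ker t=H^1$. Apart from loops, $V\cap V'(t)$ is spanned there by $R_{FH}$, $\xi_{GH}$ and the line with coordinate $\tau$, and $Q=R_{HF}/\xi_{HF}$. So over this open set, $\yY$ and $\nN$ have the same description as in the previous proof, with $t_F/t_G$ and $t_G\tau$ in place of $\tau_{FG}$ and $\tau_{HF}$. The monomial (\ref{monomial}) gives a non-zero class there, and we extend it to $\yY$.

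The projection $R\to R_{HF}/\xi_{HF}$ kills $V$ and every $V'(t)$. So a basis of $(R_{HF}/\xi_{HF})^{\vee}$ gives classes in $H^{-1}(\yY,\oO)$, and we let $\Omega$ be their product. Let $y_0,\dots,y_{d_0}$ be coordinates on $H^0(F)$. Consider the \v{C}ech class
\begin{align*}
\frac{y^{d_0}\,t_G^{2d_0+1}\,t_F^{-\beta_F-d_0-2}\,\tau_{GH}^{\beta_H-3/2}\,\Omega}{\tau\,y_0\cdots y_{d_0}}.
\end{align*}
Since $\tau$ has degree $-1$ on $\PP^1$, this class has degree $d_0-\beta_F$. It is supported on $\{\tau=s_F=0\}$, which is unstable because $x_{GF}=0$ on $\wW_{\sigma}$. Over $t_G\neq0$ it restricts to the class found above. So it is invariant and non-zero.
\end{proof}

\begin{proof}[Proof in case (a)]
Now $n=2$ and $\eta_1^-=1$. The line bundle $A=\oO(a_1(t_Ft_G=0))$ on $\zZ^-$ lies in $\cC_a$. Up to a character, $JA$ is
\begin{align*}
\mathcal{K}_p=\pi_{+\ast}\oO(p), \quad p=2a_1-a_2-1=d_0-\half-\epsilon(1,1).
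\end{align*}
We assume that $\Phi_a$ is fully-faithful and show that $-1\le p\le2d_0$, which is (\ref{B1}). Let $\Gamma_p$ be the local cohomology of $\sRHom(\mathcal{K}_p,\mathcal{K}_p)$ along $\{s_F=0\}$, graded by the scaling action.

The unstable locus is the disjoint union of $\{s_F=x_{GF}=0\}$ and $\{s_G=x_{FG}=0\}$. By Lemma~\ref{lem:local}, we can compute $\Gamma_p$ on the open set $\{x_{GF}\neq0\}$. Over this set $t_G\neq0$ on $\tT$, so $\mathcal{K}_p$ and $\mathcal{K}_{-1}$ differ by a character. The value $p=-1$ comes from a balanced sequence, so by Theorem~\ref{thm:suff} we can compute $\Gamma_{-1}$ on the same open set. Hence $\Gamma_p\cong\Gamma_{-1}$ as graded complexes.

Up to a shift, the relative dualizing complex of $\pi_+$ is $\oO(2d_0-1)$ twisted by $-d_0(e_F+e_G)$. The stack $\tT\times_{\zZ^+}\tT$ is the total space of a complex of scaling weight one over $\mathsf{B}\times\PP^1\times\PP^1$. Taking the weight zero part of its structure sheaf, we see that one graded piece of $\Gamma_p$, in a degree independent of $p$, is a shift of
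\begin{align}\label{piece}
\RG_{\{s_F=0\}}\bigl(\mathsf{B}\times\PP^1\times\PP^1,\ \oO(2d_0-1-p,\,p)\otimes\oO(-d_0e_F-d_0e_G)\bigr)^T.
\end{align}
This is zero for $p=-1$, and hence also for our $p$.

Let $t'$ denote the coordinates on the second $\PP^1$, and let $y$, $y_0,\dots,y_{d_0}$ be as above. Both $t_X$ and $t_X'$ have $T$-degree $-e_X$. If $p=2d_0+1+e$ with $e\ge0$, then
\begin{align*}
\frac{y^{d_0}\,(t_G')^{p}}{t_F\,t_G^{e+1}\,y_0\cdots y_{d_0}}
\end{align*}
is a non-zero class in (\ref{piece}). So $p\le2d_0$. Since (\ref{piece}) is symmetric under $p\mapsto2d_0-1-p$, we also have $p\ge-1$.
\end{proof}

\subsection{Conclusion}
\begin{thm}\label{thm:nec}
If $M^-\neq\emptyset$ and $\Phi_a$ is fully-faithful, then $a$ is balanced.
\end{thm}
\begin{proof}
Proposition~\ref{prop:class} (i), for both signs, gives (\ref{B1}). This finishes the proof if $d=0$. Let $d>0$, and suppose that (\ref{B2}) fails for some $(k,i,j)$. We use case (b) if $j=i+k$ and case (c) otherwise. By (\ref{beta}), we can choose the sign so that $\beta_F\le-kd_0-2$. By (\ref{B1}) we have $\beta_G\le kd_0+\half$. Hence $\beta_H=-\beta_F-\beta_G\ge\frac32$, which contradicts Proposition~\ref{prop:class} (ii).
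\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Here $n=r$ and $\gamma=g-1$, and $M^-\neq\emptyset$ by the proof of Lemma~\ref{lem:exist}.

(i) By (\ref{tau}) we have $\lL^r(\sum kD_k)\cong\ell_r$, and $\ell_r\cong\det E^-|_c\otimes(\det E^+|_c)^{-1}$. This is the first claim. Put $\theta'=\theta+\half\gamma(n-1)$. Then $k\theta+\half N_k-k\theta'$ is an integer. So the sequence (\ref{beatty}) changes exactly when $\theta'$ crosses a fraction with denominator at most $r$. Replacing $\theta$ by $\theta+1$ adds $(1,2,\dots,r)$.

(ii) The untwisted functor is $\Phi_a$ for $a=(0,\dots,0,-1)$. Then $\epsilon(1,n-1)=(g-1)(r-1)-\frac32$, so (\ref{B1}) requires $(g-1)(r-1)\le2$. In these three cases every $\epsilon(k,j)$ equals $\pm\half$.
\end{proof}

\end{document}
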